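# Courant-sharp eigenvalues of all rectangles and of the Neumann cube in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $f$ be a real Laplace eigenfunction with eigenvalue $\lambda$. Let $\mu(f)$ be its number of nodal domains, and let $N=N(\lambda)$ count the eigenvalues strictly below $\lambda$. Courant's theorem says that $\mu(f)\le N+1$. If equality holds, $f$ and $\lambda$ are called *Courant-sharp*, or just *sharp*, of *index* $N+1$.

**Previous results.** Helffer and Persson Sundqvist [HPS] proved that the sharp Neumann indices of the square are $1,2,4,5,9$. Band, Bersudsky and Fajman [BBF] settled one Neumann box in each dimension $d$, the one with consecutive side ratios $2^{1/d}$. The Dirichlet square [P, BH], the three-dimensional Dirichlet cube [HK] and the three-dimensional square torus [L1] are also settled.

If the squared aspect ratio of a rectangle is irrational, all eigenfunctions are products and the problem is elementary; see [HHT] for the Dirichlet case. Bonnaillie-Noël, Helffer and Hoffmann-Ostenhof [BHH, §3] left open whether rational squared ratios give additional sharp eigenvalues.

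We extend the theorem of [HPS] to every aspect ratio and to cubes of every dimension, and we answer the question of [BHH]. To my knowledge, none of these three classifications was known. Non-cubical boxes in dimension $d\ge3$ are not treated.

A rectangle with squared aspect ratio $\rho\ge1$ is represented by the operator $-\partial_x^2-\rho\,\partial_y^2$ on $[0,\pi]^2$.

**Theorem A.** For every $\rho\ge1$, the sharp Neumann eigenfunctions are exactly the following, up to scalar multiples and, when $\rho=1$, exchange of $x$ and $y$.

| Eigenfunction | Condition | Index |
|---|---|---|
| $\cos px$, $p\ge0$ | $\rho\ge p^2$ | $p+1$ |
| $\cos px\cos y$, $1\le p\le6$ | $p^2/3\le\rho\le2p+1$ | $2p+2$ |
| $\cos2x\cos2y$ | $\rho\le5/4$ | $9$ |
| $\cos px+c\cos y$, $p\ge1$, $0<\lvert c\rvert\le1$ | $\rho=p^2$ | $p+1$ |
| $\cos2x+\cos2y$ | $\rho=1$ | $5$ |

Thus, among all rectangles, $\lambda_5$ of the square is the only sharp Neumann eigenvalue without a sharp product eigenfunction.

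**Theorem B.** The sharp Neumann indices of the cube $[0,\pi]^d$ are
$$\{1,2,8\}\ \text{ for } d=3,\qquad \{1,2,16\}\ \text{ for } d=4,\qquad \{1,2\}\ \text{ for every } d\ge5 .$$
The indices $8$ and $16$ are attained only by multiples of $\prod_i\cos x_i$.

**Theorem C.** For every $\rho\ge1$, the sharp Dirichlet eigenvalues are exactly those of

- $\sin px\sin y$, where $p\ge1$ and $\rho\ge(p^2-1)/3$, of index $p$;
- $\sin px\sin2y$, where $p\in\{2,3,4\}$ and $(p^2-1)/5\le\rho\le(2p+1)/3$, of index $2p$.

So one additional case does occur at a rational ratio: $\lambda_8$ at $\rho=3$. For $\sin3x\sin2y$, the list in [BHH] has upper endpoint $5/3$. The correct value is $7/3$; for example, at $\rho=2$ the spectrum begins $3,6,9,11,12,17$.

The main tool for rectangles is a lattice-point bound for the nodal count of an arbitrary polynomial (Proposition 3). For cubes we combine a parity identity with an explicit Pleijel bound. The use of symmetry and of real algebraic curves in nodal counting goes back to Leydold [Le]. Folding arguments appear in [HPS, BBF]. The volume argument is Pleijel's [P], and Léna [L2] used cutoffs and reflection to adapt it to Neumann conditions.

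## 2. Consequences of sharpness

Consider $-\sum\alpha_i\partial_i^2$ on $[0,\pi]^d$, with all $\alpha_i>0$. We take nodal domains to be components of $\{f\neq0\}$ in the closed box, which does not change their number. Let $E$ be the span of the eigenfunctions with eigenvalue below $\lambda$.

**Lemma 1.** Let $f$ be a sharp Neumann eigenfunction.

(a) *Folding.* Suppose $f(x)=\tilde f(k_1x_1,\dots,k_dx_d)$, where the $k_i$ are positive integers and $\tilde f$ is a Neumann eigenfunction of $-\sum\alpha_ik_i^2\partial_i^2$. Then $\tilde f$ is sharp.

(b) *Trace identity.* Let $\sigma$ be a product of reflections $x_i\mapsto\pi-x_i$, with $f\circ\sigma=\varepsilon f$. Then the number of $\sigma$-invariant nodal domains is $1+\varepsilon\operatorname{tr}(\sigma|E)$. If $\varepsilon=-1$, this number is zero.

*Proof.* Let $V$ be the span of the functions $f1_D$, where $D$ runs over the nodal domains. Every nonzero element of $V$ has Rayleigh quotient $\lambda$. If it is orthogonal to $E$, it is therefore an eigenfunction, and by analyticity a multiple of $f$. So, for any eigenfunction $f$, the orthogonal projection $V\to E$ has kernel $\mathbb Rf$, and $f$ is sharp exactly when this projection is onto.

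(a) If $\tilde f$ is not sharp, some nonzero $\tilde\varphi\in\tilde E$ is orthogonal to $\tilde V$. Put $\varphi(x)=\tilde\varphi(k_1x_1,\dots,k_dx_d)\in E$. Divide the box into $\prod k_i$ equal cells. A nodal domain of $f$ meets each cell in a union of rescaled and reflected nodal domains of $\tilde f$. Hence $\varphi\perp V$, a contradiction.

(b) The projection commutes with $\sigma$, so $\operatorname{tr}(\sigma|V)=\varepsilon+\operatorname{tr}(\sigma|E)$. Since $(f1_D)\circ\sigma=\varepsilon f1_{\sigma D}$, the left side is $\varepsilon$ times the number of invariant domains. If $\varepsilon=-1$, then $f$ has opposite signs on $D$ and $\sigma D$. ∎

We use the Faber–Krahn inequality in the following form. If $G\not\equiv0$ is a compactly supported Lipschitz function on $\mathbb R^d$ with Rayleigh quotient at most $\Lambda$, then
$$|\{G\ne0\}|\ge\omega_d\,j_{d/2-1}^{\,d}\,\Lambda^{-d/2}.$$
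Here $\omega_d$ is the volume of the unit ball and $j_\nu$ is the first positive zero of $J_\nu$. Put $\kappa=\pi/j_0^2<0.5433$.

## 3. Nodal domains of a polynomial in a square

For $0\ne F\in\mathbb R[u,v]$, let $\mu(F)$ count the components of $(-1,1)^2\setminus\{F=0\}$. Let $\Delta(F)$ be the convex hull of all points of $\mathbb N_0^2$ that are coordinatewise at most some exponent of $F$. This is the Newton polygon of a generic translate of $F$, so $\Delta(FG)=\Delta(F)+\Delta(G)$. Define:

- $L(F)$, the number of lattice points of $\Delta(F)$;
- $t(F)$, the number of *slanted* edges, meaning those neither horizontal nor vertical;
- $h(F)$, the degree in $u$ of the leading coefficient in $v$, plus the degree in $v$ of the leading coefficient in $u$.

The quantity $h$ is additive under products. If $F$ involves both variables, $h(F)$ is the total length of the horizontal and vertical edges of $\Delta(F)$ that are not on the axes.

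Collapse the boundary of the square to a point $\infty$. The zeros of $F$ in the open square, together with $\infty$, form a finite graph $\Gamma_F$ on a sphere. Euler's formula gives $\mu(F)=1+b_1(\Gamma_F)$. For coprime $F,G$, Mayer–Vietoris then gives
$$\mu(FG)\le\mu(F)+\mu(G)-1+\#\{F=G=0\}.\tag{1}$$

**Lemma 2.** Let $g$ be irreducible over $\mathbb R$ and involve both variables. Write $L,t,h$ for $L(g),t(g),h(g)$. Then $\mu(g)\le L-t-h$ if $t\ge1$, and $\mu(g)\le L-h+1$ if $t=0$.

*Proof.* Let $P,Q$ be the degrees of $g$ in $u,v$. Let $I$ count the interior lattice points of $\Delta(g)$, and let $\ell$ be the total lattice length of the slanted edges. Then
$$L=I+P+Q+\ell+h.$$
Put $e=1$ if some slanted edge has lattice length one, and $e=0$ otherwise. If $t\ge1$, then $\ell+e-1\ge t$. It therefore suffices to prove
$$b_1(\Gamma_g)\le I+P+Q-e.\tag{2}$$

If $g$ is reducible over $\mathbb C$, its real zero set is finite and (2) is trivial. Otherwise let $X$ be the smooth projective model of $\{g=0\}$, and let $\gamma$ be its genus. We use three standard facts.

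1. $X(\mathbb R)$ consists of at most $\gamma+1$ circles (Harnack's inequality).
2. After a generic translation, the closure of the curve in a smooth toric surface adapted to $\Delta(g)$ has arithmetic genus $I$ [CLS, §10.5]. Hence $\gamma+\sum_z\delta_z\le I$, summed over the affine singular points. A point $z$ has at most $\delta_z+1$ branches.
3. If an edge has lattice length one, this closure meets the corresponding toric divisor transversally in a single point, which is therefore real. If the edge is slanted, both $u$ and $v$ have poles there.

Let $U=\{|u|<1,\ |v|<1\}\subset X(\mathbb R)$. It is a union of $n$ disjoint intervals and circles, say. The graph $\Gamma_g$ is obtained from the one-point compactification $U\cup\{\infty\}$ by at most $\sum\delta_z$ identifications of two points, and by adding isolated points. Thus $b_1(\Gamma_g)\le n+\sum\delta_z$. It remains to show that $n\le\gamma+P+Q-e$.

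Choose generic $r,r'<1$ so close to $1$ that every component of $U$ meets $\{|u|<r,\ |v|<r'\}$. The functions $u,v$ have degrees $Q,P$ on $X$. So there are at most $2P+2Q$ real points with $|u|=r$ or $|v|=r'$. Away from these points,
$$\chi=1_{\{|u|<r\}}+1_{\{|v|<r'\}}$$
is locally constant on $X(\mathbb R)$. At each of them it jumps by exactly one.

Consequently $\{\chi=0\}\cup\{\chi=2\}$ has at most $P+Q$ interval components. It has at most $\gamma+1$ circle components, and at most $\gamma$ if it has an interval component. Its total number of components is therefore at most $\gamma+P+Q$. At least $n$ of them have $\chi=2$. By fact 3, at least $e$ have $\chi=0$. ∎

**Proposition 3.** Write $F=F_1(u)F_2(v)F_0(u,v)$, where $F_0$ has no nonconstant factor in a single variable. Then
$$\mu(F)\le L(F)-t(F)-\tfrac12h(F_0).$$

*Proof.* Let $g_i$ be the real irreducible factors of $F$, listed with multiplicity. Put $\Delta_i=\Delta(g_i)$, and let $M_{ij}=|\Delta_i+\Delta_j|-|\Delta_i|-|\Delta_j|$ be the mixed areas. By Bernstein's theorem [B], applied after a generic translation, coprime $g_i,g_j$ have at most $M_{ij}$ common zeros. Repeated factors do not change $\mu$, so (1) gives
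$$\mu(F)-1\le\sum_i(\mu(g_i)-1)+\sum_{i<j}M_{ij}.$$
Pick's formula and the additivity of lattice perimeter give
$$L(F)-1=\sum_i(L(g_i)-1)+\sum_{i<j}M_{ij}.$$
For a one-variable factor, $\mu\le L$ and $t=0$. For any other factor, Lemma 2 gives $\mu\le L-t-h/2$, because $h\ge2$ when $t=0$. Finally, $t(F)\le\sum t(g_i)$. ∎

## 4. Proof of Theorem A

With $u=\cos x$, $v=\cos y$ and the Chebyshev polynomials $T_p$, an eigenfunction is
$$f=F(u,v)=\sum_{(p,q)\in S}c_{pq}T_p(u)T_q(v),\qquad c_{pq}\ne0.$$
The set $S$ lies on the ellipse $p^2+\rho q^2=\lambda$. Put $s=|S|$ and $K=\{(p,q)\in\mathbb N_0^2:p^2+\rho q^2<\lambda\}$, so that $N=|K|$.

**Products.** Suppose $S=\{(p,q)\}$. Then $\mu=(p+1)(q+1)$. So $f$ is sharp exactly when neither $(p+1,0)$ nor $(0,q+1)$ lies in $K$, that is, when
$$p^2\le\rho(2q+1),\qquad \rho q^2\le2p+1.$$
For $q\ge2$, these conditions force $p\ge2$ and $p^2q^2\le(2p+1)(2q+1)$, hence $p=q=2$. We obtain the first three rows of the table.

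From now on, let $f$ be sharp with $s\ge2$.

**Step 1: $S$ meets both axes.** By strict convexity of the ellipse, the points of $S$ are vertices of $\Delta=\Delta(F)$, and all other lattice points of $\Delta$ belong to $K$. Also $t(F)=s-1$. Proposition 3 gives
$$|K|+1=\mu(f)\le|K\cap\Delta|+1-\tfrac12h(F_0).$$
Therefore
$$K\subset\Delta\qquad\text{and}\qquad h(F_0)=0.\tag{3}$$

The second condition implies that the leading coefficient of $F$ in $v$ divides $F$. This coefficient is a constant times $T_{p_0}(u)$, where $p_0$ is the least first coordinate in $S$. The points of $S$ have distinct second coordinates, so $T_{p_0}$ divides $T_p$ for every $(p,q)\in S$.

Suppose $p_0\ge1$. Evaluating at $x=\pi/(2p_0)$ shows that each such $p$ is an odd multiple of $p_0$. After folding, we may assume that each $p$ is odd. Apply Lemma 1(b) to $\sigma:x\mapsto\pi-x$, with $\varepsilon=-1$. It gives $\operatorname{tr}(\sigma|E)=1$. This trace counts the rows of $K$ with an odd number of points. The row at the height of $(p,q)\in S$ has exactly $p$ points, so the trace is at least $s\ge2$, a contradiction.

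Hence $p_0=0$. The same argument applies to the other variable. So $S$ contains points $(P,0)$ and $(0,Q)$, with $P^2=\rho Q^2$ and $P\ge Q\ge1$.

**Step 2: $s=2$.** The points $(p/P,q/Q)$, for $(p,q)\in S$, are rational points of the unit circle. The two coordinates of such a point have the same reduced denominator, and all its prime factors are $1\bmod4$. Let $M$ be the least common multiple of these denominators. It divides both $P$ and $Q$. Folding by $(P/M,Q/M)$ gives a sharp eigenfunction of the square with eigenvalue $M^2$.

If $s\ge3$, then $M=5$, $M=13$ or $M\ge17$. In the first two cases the eigenfunction is odd about the centre, so $\mu$ is even. But the indices are $23$ and $143$.

In the third case, the eigenfunction has at most $4M$ boundary zeros, so at most $4M$ nodal domains meet the boundary. Applying Faber–Krahn to the others gives
$$\mu\le\kappa M^2+4M<\pi M^2/4\le N,$$
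a contradiction.

**Step 3: two terms.** Up to scale, $f=\cos Px+c\cos Qy$, and $\Delta$ is the triangle $p/P+q/Q\le1$.

Suppose $Q\ge2$ and $P\ge3$. If $P$ or $Q$ is odd, take the point $(\lceil P/2\rceil,\lceil Q/2\rceil)$. Otherwise take $(P/2+1,Q/2)$. The point lies outside $\Delta$. It lies in $K$, since $2(2/3)^2<1$ and $(3/4)^2+(1/2)^2<1$. This contradicts (3).

If $P=Q=2$, then $\rho=1$, $N=4$, and each reflection has trace zero on $E$. By Lemma 1(b), $f$ cannot change sign on either midline, which forces $|c|=1$. There are five nodal domains for $c=1$ and four for $c=-1$.

If $Q=1$, then $\rho=P^2$ and $N=P$. Since $f$ is monotone in $y$, its positive domains correspond to the components of $\{\cos Px>-|c|\}$. Its negative domains correspond to those of $\{\cos Px<|c|\}$. The total is $P+1$ if $|c|\le1$, and $2$ otherwise. The case $P=1$, $|c|>1$ is covered by exchanging $x$ and $y$. ∎

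## 5. Proof of Theorem C

Define $S,s,K$ as before, now with $p,q\ge1$. The product $\sin px\sin qy$ is sharp exactly when $(p+1,1),(1,q+1)\notin K$, that is, when
$$p^2-1\le\rho(2q+1),\qquad\rho(q^2-1)\le2p+1.$$
This gives the stated list of eigenvalues.

Let $f$ be sharp with $s\ge2$. Then $f=\sin x\sin y\,F(u,v)$, where $F=\sum c_{pq}U_{p-1}(u)U_{q-1}(v)$ and the $U_p$ are the Chebyshev polynomials of the second kind. The proof of (3) applies with $\Delta=\Delta(F)+(1,1)$. It shows that $U_{p_0-1}$ divides each $U_{p-1}$, so $p_0$ divides each $p$.

Let $N'$ count the points of $K$ whose first coordinate is divisible by $p_0$. Courant's theorem on the strip $0<x<\pi/p_0$ gives $\mu\le p_0(N'+1)$. Each of the $s$ rows at the heights of $S$ has length $\equiv-1\pmod{p_0}$, so $N\ge p_0N'+s(p_0-1)$. Hence $p_0=1$.

By symmetry, $S$ contains $(P,1)$ and $(1,Q)$, with $\rho=(P^2-1)/(Q^2-1)$ and $P\ge Q\ge2$. If $Q=2$, the eigenvalue is on the list. So let $Q\ge3$. The only sharp Dirichlet eigenvalues of the square are $2,5,8$ [P, BH], so $P>Q$.

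Put $r=\sqrt\rho$ and $G_Q=\sum_{q=1}^{Q-1}\sqrt{Q^2-q^2}$. Counting rows gives $N>rG_Q-(Q-1)$. Faber–Krahn gives $\mu\le\kappa\lambda/r=\kappa(rQ^2+1/r)$. Therefore
$$r\,(G_Q-\kappa Q^2)<Q-1.45.$$
Since $G_Q\ge\pi Q^2/4-Q$, this fails for $Q\ge8$. For $Q=3,\dots,7$, the bracket exceeds $0.174,\ 1.28,\ 2.89,\ 4.99,\ 7.5$ respectively. Only the following cases remain.

*Case $(P,Q)=(5,4),(6,4),(7,4),(6,5)$.* None of the numbers $1+\rho(Q^2-q^2)$ with $1<q<Q$ is the square of an integer. So $\Delta$ is the triangle with vertices $(1,1),(P,1),(1,Q)$. Then $(P-1,2)\in K\setminus\Delta$, contradicting (3).

*Case $Q=3$, $4\le P\le25$.* A third point $(p,2)\in S$ requires $8p^2=5P^2+3$. In this range that forces $P=5$. For $P=5$ we have $\rho=3$ and $\lambda=28$, which is on the list. For the other values of $P$, the polygon $\Delta$ is a triangle and $(\lfloor(P+3)/2\rfloor,2)\in K\setminus\Delta$. ∎

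## 6. Proof of Theorem B

The eigenvalues $0$ and $1$, of indices $1$ and $2$, are always sharp. Assume $\lambda\ge2$.

### 6.1. Large eigenvalues

**Lemma 4.** Let $\lambda\ge d/4$, $\eta=(d/(4\lambda))^{1/3}$ and $j=j_{d/2-1}$. Then
$$\mu(f)\le\frac{\pi^d}{\omega_dj^d}\,\lambda^{d/2}(1+\eta)^{3d/2}.\tag{4}$$

*Proof.* Put $\delta=\pi\eta/2\le\pi/2$. Let $\psi$ be symmetric about $\pi/2$, equal to $0$ on $(-\infty,-\delta]$, to $\sin\frac{\pi(x+\delta)}{4\delta}$ on $[-\delta,\delta]$, and to $1$ on $[\delta,\pi/2]$. For $|x|<\delta$,
$$\psi(x)^2+\psi(-x)^2=1,\qquad\psi'(x)^2+\psi'(-x)^2=\frac1{4\eta^2}.$$
Extend $f1_D$ evenly across the faces and multiply by $\prod\psi(x_i)$. Fold the integrals back onto the cube. The $L^2$ norm is preserved and the cross terms in the energy cancel. So the Rayleigh quotient is at most $\lambda+d/(4\eta^2)=\lambda(1+\eta)$.

The resulting $\mu(f)$ functions are nonzero on disjoint subsets of a cube of side $\pi(1+\eta)$. Faber–Krahn gives (4). ∎

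Covering by unit lattice cubes gives $N\ge2^{-d}\omega_d\lambda^{d/2}$. Hence a sharp eigenvalue $\lambda\ge d/4$ satisfies
$$\lambda<\Lambda_d:=\frac{d}{4(c_d^{-2/3}-1)^3},\qquad c_d=\frac{2\,\Gamma(1+d/2)^{2/d}}{j_{d/2-1}},$$
provided $c_d<1$, which the following estimates confirm.

For $d=3,\dots,15$, the tabulated zeros $j_{d/2-1}$ exceed
$$3.141,\ 3.831,\ 4.493,\ 5.135,\ 5.763,\ 6.380,\ 6.987,\ 7.588,\ 8.182,\ 8.771,\ 9.355,\ 9.936,\ 10.512.$$
For $x=d/2\ge8$, Stirling's bound and the inequality $j_\nu>\nu+1.85\nu^{1/3}$ of [QW] give
$$e\,\Gamma(x+1)^{1/x}\le x+0.57\log(2\pi x)+0.012<x-1+1.85(x-1)^{1/3}<j_{x-1}.$$
The middle inequality holds at $x=8$ and persists by differentiation. So $c_d<2/e$ for $d\ge16$. Substitution yields
$$\Lambda_3<109,\qquad\Lambda_4<89,\qquad
\Lambda_d<\begin{cases}110,&5\le d\le10,\\150,&11\le d\le15,\\21.4\,d,&d\ge16.\end{cases}\tag{5}$$

### 6.2. A parity obstruction

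Let $\theta=\sum_{k\ge0}z^{k^2}$, and define
$$\theta^d=\sum_n r_d(n)z^n,\qquad A_d=\frac{\theta^d}{1+z}=\sum_n a_d(n)z^n.$$
Thus $r_d(n)=a_d(n)+a_d(n-1)$ is the multiplicity of the eigenvalue $n$. Coefficients with negative index are zero.

The antipodal map $\sigma$ acts on that eigenspace by $(-1)^n$. Hence $(-1)^\lambda\operatorname{tr}(\sigma|E)=-a_d(\lambda-1)$. By Lemma 1(b), a sharp $\lambda$ satisfies
$$a_d(\lambda-1)\le1,\quad\text{with equality if $\lambda$ is odd}.\tag{6}$$
From $A_{d+1}=\theta A_d$ we also have
$$a_{d+1}(n)=r_d(n)+\sum_{k\ge2}a_d(n-k^2).\tag{7}$$

Expanding the series gives the following coefficients for $0\le n\le127$. Each row starts at the indicated $n$.

```
a_3(n)
  0:  1  2  1  0  3  3  0  0  3  3  3  0  1   5  1  -1
 16:  4  5  1  2  4  2  1 -1  4  5  7 -3  3   9 -3   3
 32:  0  6  3  3  3  3  6 -6 12  3  3  0  3   9 -3   3
 48: -2 11  4  2  4  8  4 -4 10 -4 10 -1  1  11  1  -1
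 64:  4 14 -2  5  4  8 -2  2  4  5 13 -6  9   3  3  -3
 80:  9  6  3  6  0 12  3 -3  6 15  3  3 -3   9  3  -3
 96:  6  3 12 -3 12 12 -6  6  6  6  6  3  1  11  7  -7
112:  7  8  4  2 10  8  1 -1  7  5 13 -7  7  17  1  -1

a_4(n)
  0:  1  3  3  1  4  8  4  0  6 10  8  4  4  12 12   0
 16:  5 19 11  5 13 15  9  3  9 19 23  5  7  29 19  -3
 32:  9 27 15 21  8 20 28  0 18 30 30 -2 26  34 14  10
 48: -2 46 26 22  8 40 44 -8 32 20 34 14 22  30 42  10
 64: -5 77 19 21 21 51 33  3 27 25 65 11 25  47 49  -9
 80: 27 61 17 43 17 55 41 19  5 79 71 -3 39  37 59   1
 96: 11 53 61 35 24 72 48  4 38 82 20 52 16  60 84  -8
112: 20 64 80  4 62 62 46 26 22 66 60 36 12 108 84 -20
```

### 6.3. Dimensions $d\ge5$

For $d\ge4$ and $n\ge1$ we have $r_d(n)\ge2$. Indeed, take a representation by four squares and either permute it or replace $(k,k,k,k)$ by $(2k,0,0,0)$.

The table gives $\sum_{k\ge2}a_4(n-k^2)\ge0$ for $n\le131$. To check this, note that when $4\nmid n$ each negative term is outweighed by the next term; the multiples of $4$ are checked by direct addition. By (7), $a_5(n)\ge2$ for $1\le n\le131$. Together with (5) and (6), this settles $d=5$.

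Call $(d,\tau)$ *good* if $a_d(n)\ge0$ for all $n\le\tau$. The pairs $(1,4)$, $(3,14)$, $(4,30)$ and $(5,131)$ are good.

Sums of good pairs are good. Indeed, let $(d,\tau)$ and $(d',\tau')$ be good. Put $R=\sum_{n<\tau}a_d(n)z^n$ and $H=\theta^d-(1+z)R$. Both have nonnegative coefficients, and $z^\tau$ divides $H$. The claim follows from
$$A_{d+d'}=R\,\theta^{d'}+H\,A_{d'}.$$

Now let $d\ge6$ and write $d-1=5k+i$ with $0\le i\le4$. Then $(d-1,\tau)$ is good for
$$\tau=131k+\tau_i,\qquad(\tau_0,\dots,\tau_4)=(0,4,8,14,30).$$
By (7), $a_d(n)\ge2$ for $1\le n\le\tau+4$. So by (6), a sharp $\lambda\ge2$ satisfies
$$\lambda\ge131k+\tau_i+6.$$
This is at least $137$ for $k=1$ and at least $268$ for $k=2$. For $k\ge3$ it exceeds $21.4d=107k+21.4(i+1)$. Each case contradicts (5).

### 6.4. Dimension four

Conditions (5) and (6) leave $\lambda\in\{4,8,16,32,40,44,56,80\}$.

For $\lambda=44$, (4) gives $\mu<793$, whereas $N=946$.

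If $8\mid\lambda$, every representation of $\lambda$ by four squares has even entries. Folding shows that $\lambda/4$ must be sharp. This excludes $8,40,56,80$, and then $32$.

For $\lambda=4$ we have $N=15$ and $f=c\prod\cos x_i+\sum b_i\cos2x_i$. The product of any two coordinate reflections fixes $f$ and has trace $-1$ on $E$. If $f$ is sharp, it therefore leaves no nodal domain invariant. So $f$ vanishes on every plane $x_i=x_j=\pi/2$, which forces all $b_i=0$. The remaining product has $16$ nodal domains and is sharp.

By folding, a sharp eigenfunction for $\lambda=16$ would be a multiple of $\prod\cos2x_i$. That function has $81$ nodal domains, whereas $N=160$.

### 6.5. Dimension three

Among eigenvalues not divisible by $4$, conditions (5) and (6) leave $3,13,19,58,61$. (The integers $15,23,63$ are not sums of three squares.)

- The eigenvalue $3$ is simple, with $N=7$ and $\mu=8$. It is sharp.
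- For $\lambda=19$ all frequencies are odd, so $8\mid\mu$. But $N+1=70$.
- For $\lambda=58$ and $61$, (4) gives $\mu<273$ and $\mu<290$. But $N=302$ and $N=317$.
- The eigenvalue $13$ is excluded by Lemma 5 below.

If $4\mid\lambda$, all frequencies are even. By folding, the least positive sharp eigenvalue divisible by $4$ would be $4$ or $12$.

The eigenvalue $12$ is simple, with $\mu=27<N=38$. For $\lambda=4$ we have $f=\sum b_i\cos2x_i$, and each reflection has trace zero on $E$. So a sharp $f$ cannot change sign on any plane $x_i=\pi/2$. This gives $|b_i|\ge\sum_{j\ne i}|b_j|$ for every $i$, forcing $f=0$.

**Lemma 5.** For $d=3$ and $\lambda=13$, every eigenfunction has $\mu<40=N+1$.

*Proof.* Suppose that $f=\sum_{i\ne j}c_{ij}\cos3x_i\cos2x_j$ is sharp.

*Step 1: $c_{31}$ and $c_{32}$ are not both zero.* Otherwise $f$ is affine in $\cos2x_3$, so every nodal domain meets one of the planes $x_3=0,\pi/2,\pi$. The reflection in $x_3=\pi/2$ has trace $5$ on $E$, so at most six domains meet the middle plane. By Proposition 3, at most $16$ meet each of the other two. Then $\mu\le38$, a contradiction.

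*Step 2: the restriction to each face has at most $12$ nodal domains.* By antipodal symmetry and permutation of coordinates, it suffices to treat the restriction $F(u,v)$ to $x_3=0$. We may assume $F\ne0$. Put $a=c_{12}$ and $b=c_{21}$.

If $ab=0$, then either $L(F)\le12$, or $L(F)=13$ and $t(F)=1$. Proposition 3 gives the claim.

If $ab\ne0$, then $L(F)=15$, $t(F)=1$ and $h(F)=4$. We can write
$$F=aA(u)\tilde B(v)+bB(u)\tilde A(v)-C,$$
where
$$A=T_3+\frac{c_{32}}a,\quad B=T_2+\frac{c_{23}}b,\quad\tilde A=T_3+\frac{c_{31}}b,\quad\tilde B=T_2+\frac{c_{13}}a,\quad C=\frac{c_{13}c_{32}}a+\frac{c_{23}c_{31}}b.$$
If $\deg F_1+\deg F_2\le1$, Proposition 3 gives $\mu(F)\le12$. Otherwise $C=0$, $F_1=\gcd(A,B)$ and $F_2=\gcd(\tilde A,\tilde B)$.

If $B\mid A$, then $c_{32}=0$ and $c_{23}=-b/2$. So $C=0$ gives $c_{31}=0$, contrary to Step 1. Likewise $\tilde B\nmid\tilde A$. Thus $F=(u-u_0)(v-v_0)F_0$, where $F_0$ is a cubic with $L=8$, $t=1$ and $h=2$.

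If $F_0$ is irreducible, Lemma 2 gives $\mu(F_0)\le5$. It meets each of the two lines at most twice, so (1) gives $\mu(F)\le4+5-1+4=12$.

Otherwise $F_0$ vanishes on a real line $v=l(u)$ of nonzero slope. Along this line, $aA/B+b\tilde A/\tilde B=0$. We have
$$\frac AB=2u+\frac{4u_0^2-3}{2(u+u_0)},\qquad\frac{\tilde A}{\tilde B}=2v+\frac{4v_0^2-3}{2(v+v_0)},$$
and both numerators are nonzero. Comparing polynomial parts gives $l(u)=-au/b$. Comparing poles gives $l(-u_0)=-v_0$. So all three lines pass through $(u_0,v_0)$, and they cut the square into at most six pieces.

The remaining factor is irreducible and has degree one in each variable. It has $\mu\le3$ by Lemma 2, and it meets the three lines in at most four points. So (1) gives $\mu(F)\le6+3-1+4=12$.

*Step 3: volumes.* Let $k(D)$ count the faces met by $D$. Step 2 gives $\sum_Dk(D)\le72$. Let $w(D)$ be $|D|$ divided by the volume of the ball whose first Dirichlet eigenvalue is $13$. We claim that
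$$w(D)\ge(3-k(D))/4.$$

This is trivial for $k\ge3$. If $D$ meets no two opposite faces, reflection and Faber–Krahn give $w\ge2^{-k}$, which suffices.

In the remaining case, $D$ meets exactly two opposite faces, say $x_1=0$ and $x_1=\pi$. One of $f1_D\cos(x_1/2)$ and $f1_D\sin(x_1/2)$ has Rayleigh quotient at most $13+\frac14$. It vanishes on five faces, so reflection gives $w\ge\frac12(52/53)^{3/2}>\frac14$.

Summing over the nodal domains,
$$3\mu-72\le4\sum_Dw(D)\le\frac{3\cdot13^{3/2}}{\pi}<45.$$
Hence $\mu\le38$, a contradiction. ∎

This completes the proof of Theorem B.
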